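\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\str}{\operatorname{str}}

\begin{document}

\title{\textbf{\large Note on the triangle anomaly to all orders\\ with a chirally invariant cutoff}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The improved momentum cutoff of Cynolter and Lendvai gives the one-loop triangle anomaly at the price of a $\gamma_5$ that fails to anticommute. We construct a cutoff that obeys the same tensor rules at one loop, is defined for any number of loops, and has both an anticommuting chirality operator and a cyclic trace. At finite cutoff and to all orders, the axial Ward identity of QED and QCD holds with the one-loop anomaly coefficient. The Slavnov--Taylor identities of anomaly-free chiral gauge theories, including the standard model, are broken only by the infrared regulator mass. No symmetry-restoring counterterms enter.
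\end{abstract}

\section{Introduction}

Loop calculations in a gauge theory are simplest when the regulator keeps the Ward identities. Dimensional regularization (DREG) keeps those of vector-like theories. In chiral theories its consistent form \cite{HV,BM} uses a $\gamma_5$ that commutes with the extra Dirac matrices, and the identities must be repaired by finite counterterms. These are known to four loops in an abelian model \cite{MSW} and to one loop in the full standard model \cite{KSW}. The axial currents of QCD need a similar repair \cite{Larin}. One may instead keep an anticommuting $\gamma_5$ and give up the cyclic trace \cite{KKS}. A recent form of dimensional reduction avoids the counterterms and has been tested up to four loops \cite{CM}.

Cynolter and Lendvai proposed a four-dimensional momentum cutoff with modified tensor rules \cite{CL1}. They showed that it gives the one-loop triangle anomaly without ambiguity, provided $\gamma_5$ is not anticommuted inside a divergent trace \cite{CL2}, and they left higher loops and non-abelian theories open. The related proper time and $\eta$ regulators \cite{Ol,Liao,PS} were also developed at one loop. Implicit regularization preserves abelian vector symmetries to all orders \cite{Fer}, but methods of this kind share the $\gamma_5$ problem of DREG \cite{BCP}.

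Gauge invariant regulators for anomaly-free chiral theories do exist, but they change the Feynman rules substantially. They use Pauli--Villars towers with higher covariant derivatives \cite{FS}, a lattice with a fermion measure constructed order by order \cite{Lu}, or domain wall fermions with Pauli--Villars fields and partial DREG, worked out at one loop \cite{HKS}. Regulators that make the absence of higher order corrections to the anomaly manifest have likewise been built from higher derivative terms \cite{AB,An}.

In this paper we obtain both properties, with all-order proofs, from a cutoff that adds no interaction terms to the action. We multiply $\gamma_5$ by a reflection of $n$ auxiliary compact coordinates, and then continue $n$ to a fixed negative value. The resulting chirality operator can be moved through every propagator and vertex, in closed loops as well as on open lines. The main results are the Slavnov--Taylor identity \eqref{ST} and the anomaly equation \eqref{anomaly}, which extends the result of \cite{CL2} to every order and to non-abelian fields.

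Several ingredients have precedents. A nonlocal $\gamma_5$ was proposed for DREG in \cite{TY}, and collecting all factors $\gamma_5$ before continuing the dimension was proposed in \cite{Tsai}. Orbifold anomalies are known to sit at the fixed points \cite{ACG}. The cancellation of short parity-odd loops is the mechanism of \cite{FS}, and continuation in the number of copies is the replica trick.

Section 2 defines the cutoff, section 3 proves gauge invariance, and section 4 derives the anomaly. After the conclusion, two appendices give the convergence estimates and show that the cutoff dependence is local.

\section{Improved cutoff to all orders}

We work in Euclidean space and in Feynman gauge, with two classes of theories. The \emph{vector-like} ones are QED and QCD with fermions of mass $m>0$. The \emph{chiral} ones contain gauge fields, scalars with a quartic potential, and massless Dirac fields. The two chiralities carry generators $t^i_R$ and $t^i_L$ and may be linked by gauge invariant Yukawa couplings. Scalar mass terms count as vertices. The standard model in the symmetric phase is of this type once decoupled right-handed neutrinos are added. To avoid infrared problems, the denominator of each massless propagator is given a mass $\lambda>0$, with $\lambda\le m$ in the vector-like case. Ghosts are counted among the boson lines.

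First let $n$ be a positive integer. Add coordinates $y_1,\dots,y_n$ of period $2\pi/\Lambda$, with integrals normalized to one. For $M=(\mu,a)$ define
\begin{equation}
\Gamma_\mu=\gamma_\mu,\qquad \Gamma_a=\gamma_5\,\xi_a,\qquad \{\xi_a,\xi_b\}=2\delta_{ab},
\end{equation}
where the $\xi_a$ commute with the $\gamma_\mu$. On each fermion line, open or closed, we keep the coefficient of the unit element of the $\xi$ algebra. With $\tr\gamma_5\gamma_\mu\gamma_\nu\gamma_\rho\gamma_\sigma=4\epsilon_{\mu\nu\rho\sigma}$ this gives the cyclic trace of \cite{HV}. For $\gamma_5$ and six matrices it has the fifteen-term form used in \cite{CL2}.

Let $R_a$ be the reflection $y_a\to-y_a$. We require $A_a$ to be odd under $R_a$, and all other boson fields, including $A_b$ with $b\ne a$, to be even. The fermions are unrestricted. Put
\begin{equation}
\Gamma_5=\gamma_5R,\qquad R=R_1\cdots R_n .
\end{equation}
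With $\slashed A=\Gamma_MA_M$, scalars $\phi$ and ghosts $c$, we have
\begin{equation}
\Gamma_5^2=1,\qquad \{\Gamma_5,\slashed\partial\}=\{\Gamma_5,\slashed A\}=0,\qquad [\Gamma_5,\phi]=[\Gamma_5,c]=0 .
\label{AC}
\end{equation}
The action $S$ is the classical one, with $\mu\to M$ and $\gamma_5\to\Gamma_5$. By \eqref{AC} it is BRST invariant, exactly as in four dimensions. The usual argument that an anticommuting $\gamma_5$ has vanishing traces does not apply. It requires anticommutation with a constant $\Gamma_a$, and a constant $A_a$ is not an allowed field.

Consider a connected graph. External fields and composite operators are averaged over $y$ and counted as vertices. On an open fermion line we move every $\Gamma_5$ to the end, where $R=1$. In a closed loop either no $\Gamma_5$ or one is left, and we call the loop \emph{even} or \emph{odd} accordingly. Introduce a proper time $\alpha_e$ for each line. In one coordinate $y_a$ the line contributes
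\begin{equation}
\sum_{j_e\in\mathbb Z}e^{-\alpha_e\Lambda^2j_e^2}\,e^{i\Lambda j_e(y-\sigma_ey')} .
\end{equation}
For a boson line the sign $\sigma_e=\pm1$ is averaged, with an extra factor $\sigma_e$ if the line is polarized along $a$. Fermion lines have $\sigma_e=1$, except that one line of each odd loop carries $R$ and has $\sigma_e=-1$.

The $y$ integrations impose conservation at each vertex, where line $e$ takes $j_e$ from one end and delivers $\sigma_ej_e$ to the other. Call a solution $\omega=(\sigma,j)$ a configuration. If there are $N_B$ boson lines, put
\begin{equation}
[f]=2^{-N_B}\sum_\omega f(\omega)\,e^{-\Lambda^2\sum_e\alpha_ej_e^2},\qquad Z=[1]\ge1 .
\label{Z}
\end{equation}
Each of the $n$ coordinates has its own configuration $\omega_a$. After the traces are taken, the numerator is a polynomial in the four-momenta and in sums $\sum_af_i(\omega_a)$. Each $f_i$ is a product of signs and of zero or two factors $\Lambda j_e$. Sorting the indices $a$ by which of them coincide, the sum over all configurations gives the rule
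\begin{equation}
\prod_{i=1}^{q}\sum_af_i(\omega_a)\ \longrightarrow\
\sum_\pi n(n-1)\cdots(n-|\pi|+1)\,Z^{\,n-|\pi|}\prod_{b\in\pi}\Big[\prod_{i\in b}f_i\Big].
\label{rule}
\end{equation}
Here $\pi$ runs over the partitions of $\{1,\dots,q\}$ and has $|\pi|$ blocks $b$. For $q=0$ the right side is $Z^n$. Multiplying by $e^{-\sum\alpha_e(k_e^2+m_e^2)}$ and integrating over the four-dimensional loop momenta gives the integrand $I(\alpha)$.

The rule \eqref{rule} makes sense for any complex $n$. \emph{We fix a real $n<-6$, for example $n=-7$, and define a Green function at a given order as}
\begin{equation}
\lim_{\delta\to0}\ \sum_{\rm graphs}\ \int_{T_C>\delta}\prod_ed\alpha_e\;I(\alpha),\qquad T_C=\sum_{e\in C}\alpha_e ,
\label{def}
\end{equation}
\emph{where $C$ runs over the odd loops.} The cutoff is $\Lambda$, and $n$ is never sent to zero. When all cycles are long compared with $\Lambda^{-2}$, $Z$ is close to one. When a cycle other than an odd loop shrinks, $Z$ grows and $Z^n$ suppresses the integrand.

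For a single loop of total proper time $T$, let $\theta=\sum_je^{-T\Lambda^2j^2}$. Then $Z=\theta$ for an even fermion loop, and $Z=(1+\theta)/2$ for a loop containing a boson line. These weights depend on $T$ alone, and the Gaussian integral replaces $l_\mu l_\nu$ by $\delta_{\mu\nu}/2T$. Hence
\begin{equation}
\int_{\rm reg}d^4l\,\frac{l_\mu l_\nu}{(l^2+\Delta)^{p+1}}=\frac{\delta_{\mu\nu}}{2p}\int_{\rm reg}d^4l\,\frac1{(l^2+\Delta)^{p}} .
\end{equation}
This is the defining rule of \cite{CL1}, with a smooth profile in place of the sharp one. Quadratic divergences are retained, since the scalar tadpole is a positive multiple of $\Lambda^2$ at leading order.

Two facts will be used repeatedly. The first is a continuation principle. \emph{A linear relation among integrands that holds for all positive integers $n$ holds for all $n$. The same is true for their $\alpha$ derivatives, and for their integrals over compact sets on which every cycle has positive length.}

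To see this, note that the support of a nonzero solution $j$ contains a cycle. On such sets the sums \eqref{Z} are therefore smooth, and $1\le Z\le Z_{\max}$. The difference of the two sides is an entire function of $n$, bounded by a polynomial times $Z_{\max}^{|\mathrm{Re}\,n|}$. By Carlson's theorem \cite{Ti}, an entire function of exponential type that is polynomially bounded on vertical lines and vanishes at all positive integers is zero.

We may thus do the algebra at positive integer $n$, where $\Gamma_5$ is an ordinary operator. In particular, $I$ does not depend on the momentum routing, on the way a trace is evaluated, or on the position of $\Gamma_5$ in a loop. Moving $\Gamma_5$ past a vertex flips the signs of the attached boson lines, and those signs are summed over.

The second fact is a bound. On an odd loop $C$, oriented along the fermion flow, write
\begin{equation}
\alpha_e=T_Cx_e,\qquad l_C=\sum_{e\in C}x_ek_e,\qquad k_e=l_C+q_e .
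\end{equation}
Then $\sum_C\alpha_ek_e^2=T_Cl_C^2+T_C\sum_Cx_eq_e^2$, and the $q_e$ depend only on the momenta entering $C$. Expand the numerator into monomials. Each momentum factor belongs to a line, coming from its propagator or from a derivative at one of its ends. In our theories no line carries more than two. Call every factor other than an $l_C$ \emph{soft}; this includes all the $\Lambda j_e$.

\emph{Suppose that, after at most two soft factors are set aside, no line of a given term carries more than two factors. If the odd loop $C$ has $r_C$ lines, carrying $N_C$ of the remaining factors, put $w_C=2r_C-N_C$. Then this term obeys}
\begin{equation}
|I|\prod_ed\alpha_e\le g(x,\alpha')\,dx\,d\alpha'\ \prod_CT_C^{\,w_C/2-3+\eta_C}\,e^{-\lambda^2T_C/2}\,dT_C .
\label{bound}
\end{equation}
\emph{Here $\alpha'$ are the proper times outside the odd loops and $g$ is integrable. The exponent $\eta_C$ is positive if one of the $N_C$ factors is soft, and zero otherwise.}

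The proof is in appendix A. It follows that every graph without odd loops converges absolutely, and that every graph does so when $\delta>0$.

\section{Gauge invariance}

Write $\str=\tr_R-\tr_L$ for the difference of the group traces. For a chiral theory we assume the usual condition
\begin{equation}
\str\big(t^i\{t^j,t^k\}\big)=0 .
\label{free}
\end{equation}
Let $s$ be the BRST operator and $O$ a product of elementary fields. \emph{At any finite $\Lambda$ and at every order, the limit \eqref{def} exists and}
\begin{equation}
\langle sO\rangle=\langle(sS_\lambda)\,O\rangle .
\label{ST}
\end{equation}
Here $S_\lambda$ is the addition to the free action that produces the infrared mass. It is an ordinary mass term for bosons, and $\lambda^2\bar\psi\slashed\partial(-\partial^2)^{-1}\psi$ for massless fermions. In $sS_\lambda$ the last operator merely removes the numerator of an adjacent propagator. The right side of \eqref{ST} has an explicit factor $\lambda^2$ and is already present in the formal identity. The ultraviolet cutoff adds nothing to it.

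We follow the formal proof at $\delta>0$ and keep all boundary terms. Split $S=S_0+S_1$ into its free and interacting parts. In an insertion of $sS_0+sS_\lambda$ a kinetic operator acts on one line $e$. Together with the numerator of that line it gives
\begin{equation}
k_e^2+\Lambda^2\sum_a(j^a_e)^2+m_e^2\ \longrightarrow\ -\frac{\partial}{\partial\alpha_e}.
\end{equation}
The $\alpha_e$ integral receives nothing from infinity. At the lower limit there are three possibilities.

If the limit is $\alpha_e=0$ and $e$ joins two different vertices, its heat kernel becomes the identity on the allowed fields and the line is contracted. The BRST variations have the allowed parities, and the contraction does not change any $T_C$. As in the formal proof, these terms add up to $\langle sO\rangle-\langle(sS_1)O\rangle$.

If $e$ begins and ends at the inserted vertex and is not an odd loop, the term at $\alpha_e=0$ would be the Jacobian of the transformation. Such a line carries no further momentum factor, and $Z\to\infty$ as $\alpha_e\to0$. The term vanishes by \eqref{master}.

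If $e$ belongs to an odd loop, the limit may be the surface $T_C=\delta$. Calling the sum of these terms $B_\delta$, we have
\begin{equation}
\langle(sS_0+sS_\lambda)O\rangle=\langle sO\rangle-\langle(sS_1)O\rangle+B_\delta .
\end{equation}
The relation $sS_0+sS_1=0$ holds for the integrands. It holds separately for even and odd loops, because \eqref{AC} preserves the number of $\Gamma_5$'s modulo two. It remains to show that the odd loops converge at $T_C=0$ and that $B_\delta\to0$. The limit of the right side of \eqref{ST} then exists as well.

To find $B_\delta$, let $c$ act on $\psi$ as $c^i(t^i_R\Pi_R+t^i_L\Pi_L)$, with $\Pi_{R,L}=(1\pm\Gamma_5)/2$. Let $\tilde c$ be the same expression with the projectors exchanged. Up to a sign, the fermionic part of $sS_0$ is $\bar\psi(\tilde c\,\slashed\partial-\slashed\partial\,c)\psi$. Each of its two terms uses up the numerator of one adjacent line and leaves that of the other. On the surface $T_C=\delta$ they combine to
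\begin{equation}
\slashed\partial\,\tilde c-c\,\slashed\partial=\Gamma_M(\partial_M\tilde c).
\end{equation}
So $B_\delta$ contains a loop with this vertex and with no numerators on the two lines next to it. The derivative now belongs to the ghost line.

An ordinary odd loop with $r$ vertices has $w=r$. A boundary loop with $r\ge2$ vertices, counting the ghost vertex, has $w=r+2$. By \eqref{bound}, the region $T_C<\delta$ of the former and the value of the latter are both
\begin{equation}
O\big(\delta^{\,r/2-2+\eta_C}\big)
\label{small}
\end{equation}
whenever the exponent is positive. This settles $r\ge5$. For $r=1$ the Dirac trace vanishes. We treat $r=2,3,4$ for both kinds of loop together.

Suppose first that the loop has no Yukawa vertex. The trace is invariant under reversing the order of all operators, with $\partial\to-\partial$ and with $\Gamma_M$ and $\Gamma_5$ fixed. The $r$ or $r-2$ numerators then give $(-1)^r$. Restoring the position of $\Gamma_5$ takes it through one vertex and gives another minus sign. The two orientations of the loop therefore combine into the group factor
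\begin{equation}
d_r=\str(t^{i_1}\cdots t^{i_r})-(-1)^r\str(t^{i_r}\cdots t^{i_1}).
\end{equation}
Now $d_2=0$, and $d_3=0$ by \eqref{free}. Exchanging two neighbours in $d_4$ changes it by a $d_3$ with a commutator as one argument. So $d_4$ is totally symmetric. It is also odd under reversal, and hence zero. These loops cancel in the integrand.

Suppose next that the loop has Yukawa vertices. Their number must be even, since otherwise the trace has an odd number of $\Gamma_M$'s. A trace with $\gamma_5$ also vanishes unless the four-dimensional parts of the slashed vectors span $\mathbb R^4$. This removes $r=2$, and the boundary loop with $r=3$. The ordinary loop with $r=3$ is proportional to
\[
\epsilon(A,k_1,k_2,k_3)=\epsilon(A,\,l_C,\,k_2-k_1,\,k_3-k_1),
\]
which is odd in $l_C$ and integrates to zero. For $r=4$, the term without soft factors involves only $l_C$ and at most two vectors from the vertices, so it vanishes. All other terms have $\eta_C>0$, and \eqref{small} applies.

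The cancellations can be made loop by loop, and \eqref{bound} is a product over the loops. The argument thus covers any number of odd loops, which proves \eqref{ST}.

\section{Triangle anomaly}

We turn to the vector-like theories. Let $D=\slashed\partial+\slashed A$, with $A$ antihermitian and the coupling included. Define $J^5_\mu=\bar\psi\gamma_\mu\Gamma_5\psi$ and $P=\bar\psi\Gamma_5\psi$, both averaged over $y$. A graph with one such insertion has an odd loop only if the insertion lies on a closed fermion line. We write this loop in Schwinger's covariant form \cite{Sch},
\begin{equation}
-\int_\delta^\infty dT\ \Tr\big[V(m-D)\,e^{-TH}\big],\qquad H=m^2-D^2,
\label{loop}
\end{equation}
where $V$ is the inserted vertex with its test function, and
\begin{equation}
D^2=\partial^2+(A\cdot\partial+\partial\cdot A)+A^2+\tfrac12\Gamma_M\Gamma_NF_{MN}.
\label{D2}
\end{equation}
Expanding in the last three terms gives an odd loop of length $T$, to which the rules of section 2 apply.

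\emph{At any finite $\Lambda$ and at every order, Green functions with one insertion of $J^5_\mu$ or $P$ have a limit as $\delta\to0$. They satisfy \eqref{ST} with $sJ^5_\mu=sP=0$, and}
\begin{equation}
\int d^4x\,\beta(x)\Big\langle\Big(\partial_\mu J^5_\mu-2mP-\frac1{16\pi^2}\,\epsilon_{\mu\nu\rho\sigma}\,\overline{\tr F_{\mu\nu}F_{\rho\sigma}}\Big)\,O\Big\rangle=-\langle\delta_\beta O\rangle .
\label{anomaly}
\end{equation}
Here $\delta_\beta\psi=\beta\Gamma_5\psi$ and $\delta_\beta\bar\psi=\bar\psi\beta\Gamma_5$. The bar is the average over the fixed points $y_a\in\{0,\pi/\Lambda\}$. In \eqref{Z} it denotes a vertex at which the total incoming $j$ need only be even. On $y$-independent fields it has no effect.

We begin with \eqref{anomaly}. The operator $\int\beta(2mP-\partial_\mu J^5_\mu)$ corresponds to $V=\{\beta\Gamma_5,D+m\}$. On an open line it contracts an adjacent propagator, as in section 3, and the sum of these terms is $\langle\delta_\beta O\rangle$. On the closed loop, cyclicity gives
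\begin{equation}
\Tr\big[\{\beta\Gamma_5,D+m\}(m-D)e^{-TH}\big]=-2\,\frac{\partial}{\partial T}\Tr\big[\beta\Gamma_5e^{-TH}\big].
\end{equation}
At fixed $T$ and $\alpha'$ this is a relation between integrals over the simplex of the $x_e$. By the continuation principle it holds inside any graph and for any $n$. The closed loop \eqref{loop} is therefore
\begin{equation}
-2\Tr\big[\beta\Gamma_5e^{-\delta H}\big].
\label{heat}
\end{equation}
This has the form of Fujikawa's Jacobian \cite{Fu}. Here $A$ is a quantum field, so the limit must be taken after integrating over the rest of the graph.

The bound \eqref{bound} allows this. The vertex $\beta$ and each vertex $F$ or $A^2$ add 2 to $w$, and each vertex $A\cdot\partial+\partial\cdot A$ adds 1. The Dirac trace needs at least two vertices $F$, so $w\ge6$. All terms with $w\ge7$ vanish as $\delta\to0$. The only term with $w=6$ has two vertices $F$ and no others besides $\beta$. Its majorant is independent of $\delta$, so we may take the limit in the integrand.

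The three lines of this loop have measure $\delta^2/2$, and the $l_C$ integral gives $(4\pi\delta)^{-2}$. The loop thus tends to
\begin{equation}
\frac{\delta^2}{2}\,\frac1{(4\pi\delta)^2}\,\frac14\tr\big(\gamma_5\gamma_\mu\gamma_\nu\gamma_\rho\gamma_\sigma\big)\tr F_{\mu\nu}F_{\rho\sigma}
=\frac1{32\pi^2}\,\epsilon_{\mu\nu\rho\sigma}\tr F_{\mu\nu}F_{\rho\sigma}.
\end{equation}
At $T=0$ the $j_e$ of the loop drop out of the exponent in \eqref{Z}. Because of the sign $\sigma=-1$, conservation around the loop reads $2j=-\sum j_{\rm in}$. It has one solution if the incoming sum is even and none otherwise. This is the barred vertex, and \eqref{heat} gives \eqref{anomaly}.

Next we show that the two insertions converge separately. For $P$ only the term $m$ of $m-D$ survives the trace. Then $w\ge6$ as above, and the $T$ integral converges. For $J^5_\mu$, with test function $b_\mu$, only the term $D$ survives, and at least one vertex $F$ is needed. The insertion adds 1 to $w$ through $\slashed\partial$, or 2 through $\slashed A$. Terms with $w\ge5$ converge. Three terms remain:
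\begin{enumerate}
\item[(i)] $\slashed\partial$ and one vertex $F$;
\item[(ii)] $\slashed A$ and one vertex $F$;
\item[(iii)] $\slashed\partial$, one vertex $F$ and one vertex $A\cdot\partial+\partial\cdot A$, in either order.
\end{enumerate}
After the $l_C$ integration, (i) is proportional to $\epsilon_{\mu\nu\rho\sigma}\partial_\nu\tr F_{\rho\sigma}=0$. In (iii) the part linear in $l_C$ vanishes. The part with two soft factors converges, as we see by setting both aside in \eqref{bound}. In the remaining part $(il_\nu)(2i\,l\cdot A)$ becomes $-A_\nu/T$.

The measure is $T$ for (ii), and $T^2/2$ for each order in (iii). Including $(4\pi T)^{-2}$, their sum has the form $f(T)/T$. At $T=0$ both reduce to the vertex $\epsilon_{\mu\nu\rho\sigma}b_\mu\overline{\tr A_\nu F_{\rho\sigma}}$, with relative coefficients $1$ and $-\frac12-\frac12$. Hence $f(0)=0$. The function $f$ depends on $T$ only through
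\[
\exp\Big(-T\sum_{e\in C}x_e\Big(q_e^2+\Lambda^2\sum_a(j_e^a)^2+m^2\Big)\Big).
\]
Differentiation adds at most two soft factors, so $f'$ is bounded by \eqref{bound}. Thus $f(T)/T$ is integrable at zero.

Finally, at each $T$ the trace in \eqref{loop} is a gauge invariant functional of $A$. In the argument of section 3 it acts as one more invariant vertex. Its own lines are never contracted, so no $B_\delta$ arises. The identity \eqref{ST} holds for each $\delta$, and therefore in the limit. This completes the proof.

For QED with two external photons, the last term on the left of \eqref{anomaly} gives at lowest order the coefficient $e^2/2\pi^2$ found in \cite{CL2}. Higher orders leave the operator identity unchanged. If the current contains a traceless flavour matrix, the closed loop vanishes and the classical identity holds exactly. In neither case is a finite factor of the kind used in \cite{Larin} needed for the identity to hold.

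\section{Conclusion}

We have constructed a cutoff for any number of loops that obeys the tensor rules of the improved momentum cutoff at one loop. Its chirality operator anticommutes with the full Dirac operator, and its trace is cyclic. The only short-distance region it leaves unsuppressed is that of a parity-odd fermion loop. In an anomaly-free chiral theory this region is harmless, and the cutoff preserves the Slavnov--Taylor identities. For the singlet axial current it produces the anomaly, with the one-loop coefficient at every order.

Appendix B shows that the cutoff acts like an ordinary four-dimensional one with additional local vertices, which is the setting of flow-equation proofs of renormalizability \cite{Po}. We have not carried out that renormalization, and we have not studied the limit $\lambda\to0$. Majorana couplings and supersymmetry are not covered. The theta series \eqref{Z} also make explicit integrals harder than in DREG. Since the construction keeps power divergences and chiral symmetry together, it may be most useful in effective theories where both matter.

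\appendix

\section{Useful estimates}

We prove \eqref{bound} in units $\Lambda=1$. The sign $\lesssim$ allows constants that depend on the graph and on the external momenta, but not on $\alpha$. Put $\mathcal E(j)=\sum_e\alpha_ej_e^2$. Let $U$ be the sum over spanning trees of the product of the $\alpha_e$ outside the tree. By Kirchhoff's theorem, $U$ is the determinant of $\mathcal E$ on the lattice of integer cycles. The Gaussian integral over the four-momenta, without numerator, is $\lesssim U^{-2}$.

The value of $Z$ does not depend on which line of an odd loop carries the minus sign, so choose the longest. Deleting these lines leaves a connected graph with polynomial $U'$, and $U\gtrsim U'\prod_CT_C$. Keep in \eqref{Z} only the configurations with all boson signs positive and with $j=0$ on the deleted lines. They form the cycle lattice of the smaller graph. After Poisson summation all terms are positive, and the zero term gives $Z\gtrsim U'^{-1/2}$. Hence
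\begin{equation}
U^{-2}\lesssim Z^4\prod_CT_C^{-2}.
\end{equation}
Normalize the weight \eqref{Z} and the momentum Gaussian to probability measures. H\"older's inequality in \eqref{rule} then gives
\begin{equation}
|I|\lesssim Z^{\,n+4}\,e^{-\lambda^2\sum\alpha_e}\prod_CT_C^{-2}\prod_{\text{factors }h}\|h\| ,
\label{master}
\end{equation}
where $\|\cdot\|$ is an $L^p$ norm with a large fixed $p$. Clearly $\|l_C\|\lesssim T_C^{-1/2}$. We claim that a soft factor belonging to line $e$ satisfies
\begin{equation}
\|h\|\lesssim\min\big(Z,\ 1+\alpha_e^{-1/2}\big).
\label{soft}
\end{equation}

Take first $h=j_e$ and fix the signs. The real solutions of the conservation laws form a vector space, in which the integer solutions are a lattice of full rank. Let $v_e$ be the supremum of $j_e^2/\mathcal E(j)$ on this space, so that $v_e\le1/\alpha_e$. By Poisson summation, a Gaussian lattice sum is largest when it is centred at the origin \cite{Ba}. Completing the square therefore gives
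\begin{equation}
\langle e^{tj_e}\rangle\le e^{t^2v_e/4},\qquad\text{and so}\qquad\|j_e\|\lesssim v_e^{1/2}.
\label{gauss}
\end{equation}

To compare $v_e$ with $Z$, let $E$ be the number of lines. Any vector in a subspace of $\mathbb R^E$ is a sum of at most $E$ vectors of that subspace with minimal support, without cancellation in any component \cite{Ro}. One of the summands $u$ of $j$ thus has $|u_e|\ge|j_e|/E$ and $\mathcal E(u)\le\mathcal E(j)$. Up to scale there are finitely many such $u$, and we may rescale each to a fixed integer vector. Its multiples alone give
\[
Z\gtrsim\sum_{t\in\mathbb Z}e^{-t^2\mathcal E(u)}\ge\sqrt{\pi/\mathcal E(u)} .
\]
Hence $v_e\lesssim Z^2$, which proves \eqref{soft} for $j_e$.

A four-momentum $k_e$ is Gaussian. Its mean is the current in a network with resistances $\alpha$, and is bounded by the external momenta. Its variance is half the same supremum, taken with all signs positive, so it is at most $1/(2\alpha_e)$. The vectors of minimal support are now the simple cycles. If $e$ is outside the odd loops, a simple cycle through $e$ is an even fermion loop or contains a boson line. In both cases it supports a configuration with $|j|=1$ for suitable boson signs. The variance is therefore $\lesssim Z^2$ as before.

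Lastly, $q_e$ is a combination with bounded coefficients of the momenta entering its loop, so $\|q_e\|\lesssim Z$. Since $q_e=k_e-l_C$ and $T_C\ge\alpha_e$, we also have $\|q_e\|\lesssim1+\alpha_e^{-1/2}$. This proves \eqref{soft}.

In \eqref{master} we now bound each factor set aside by $Z$, and every other soft factor by $Z^\eta(1+\alpha_e^{-1/2})^{1-\eta}$. Since $n<-6$, the total power of $Z$ is negative for small $\eta>0$, and it can be dropped. Each line is then no more singular than $\alpha_e^{-1+\eta}$, or $x_e^{-1+\eta}$ on an odd loop, which is integrable. An odd loop receives $T_C^{r_C-1}$ from the measure, $T_C^{-2}$ from \eqref{master}, and $T_C^{-N_C/2}$ from its factors, improved by $T_C^{\eta/2}$ for each soft one. Powers of large $T_C$ are absorbed by half of the exponential. This is \eqref{bound}.

\section{Locality of the cutoff dependence}

Split each propagator into a \emph{light} part, with $\alpha_e>\Lambda^{-2}$ and $j_e=0$ in every coordinate, and a \emph{hard} remainder. The average over signs removes $A_a$ from the light part. That part is therefore the four-dimensional propagator times $e^{-(k^2+m_e^2)/\Lambda^2}$.

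\emph{The Green functions of section 3 equal the sum of ordinary four-dimensional graphs with light propagators. Their vertices $W$ are the connected graphs of hard lines with $y$-independent legs, summed over loop orientations. If $W$ has mass dimension $d$ with its couplings removed, then}
\begin{equation}
|\partial_p^{\,k}W(p)|\le\Lambda^{d-k}\,\mathcal P_k(|p|/\Lambda),
\label{local}
\end{equation}
\emph{where the polynomials $\mathcal P_k$ do not depend on $\Lambda$ or on $\lambda,m\le\Lambda$.} At fixed momenta each $W$ is thus a polynomial of degree at most $d$, up to terms that vanish as $\Lambda\to\infty$.

For positive integer $n$, the $y$ integrations at the two ends of a light line are independent, and $R=1$ on that line. A fermion segment between two light lines is unchanged by conjugation with $R_a$, which amounts to $\xi_a\to-\xi_a$. It is therefore a multiple of the unit of the $\xi$ algebra. The integrand factorizes as stated, and the continuation principle extends this to all $n$.

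To prove \eqref{local} set $\Lambda=1$. Where all $\alpha_e\le1$, the estimates above apply without any use of $\lambda$. Elsewhere, write each hard line with $\alpha>1$ as a full line minus a light one. Imposing $j=0$ on such lines does not affect appendix A. Deleting them can only decrease $U'$, understood as a product over components, and any cycle through them has length greater than one. The cancellations of section 3 are needed only for $T_C<1$, where all lines of $C$ are full.

Keep the difference intact on the longest line $e$. By \eqref{gauss}, the probability that $j_e\ne0$ is at most $2\exp(-\alpha_e)<3/4$. Imposing $j_e=0$ therefore changes $Z$ by a bounded factor. By the Cauchy--Schwarz inequality it changes each $[f]$, including $Z$ itself, by $\lesssim Z\|f\|\exp(-\alpha_e/2)$. So the difference obeys the majorant of appendix A with an additional factor $\exp(-\frac12\max\alpha)$. Derivatives with respect to external momenta produce only polynomials in $p$ and $\alpha$, and \eqref{local} follows.

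Finally, a graph that converges by power counting, together with all its subgraphs, tends to its four-dimensional value. Let $\tau$ be the length of its shortest cycle. The support of every solution contains a cycle, so the minimal support argument also gives $v_e\lesssim1/\tau$. As $Z^n\le1$, the integrand is bounded uniformly in $\Lambda$ by a constant times $U^{-2}e^{-\lambda^2\sum\alpha}$, with a factor $1+\max(\alpha_e,\tau)^{-1/2}$ for each momentum.

Order the proper times and scale a set of the shortest lines to zero. If these lines form a forest, the bound is not singular. Otherwise the bound and the measure scale as in ordinary power counting, with bridges contributing nonnegative powers. The bound is thus integrable. At fixed $\alpha$ only the light parts survive as $\Lambda\to\infty$, and dominated convergence gives the claim.

\end{document}
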